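# A maximum principle for smoothed counting of 0-1 points in polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok found a zero-free polydisc for the polynomial that counts 0-1 vectors with a Gaussian penalty for violating a sparse system of linear equations. We give a one-page proof of his theorem by elementary calculus. The value of the polynomial is, up to a positive factor, the value at the origin of a linear combination of Gaussians. We show that the modulus of this combination, suitably weighted, is largest at the origin. The argument improves the constant in the hypothesis from $1/2$ to $1/\sqrt e$, which is optimal.

## 1. Introduction and an example

**(1.1) Smoothed counting.** Consider a system of real linear equations
$$\sum_{j=1}^n \alpha_{ij}\xi_j=\beta_i \quad\text{for}\quad i=1,\dots,m$$
in unknowns $\xi_j\in\{0,1\}$. Counting its solutions is $\#$P-hard. Barvinok [Ba21] proposed to fix weights $\gamma_i>0$, let the $\xi_j$ be independent random variables with $\mathbf P(\xi_j=1)=p_j\in(0,1)$, and compute instead
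$$\mathbf E\,\exp\Big\{-\frac12\sum_{i=1}^m\gamma_i\Big(-\beta_i+\sum_{j=1}^n\alpha_{ij}\xi_j\Big)^2\Big\}. \tag{1.1.1}$$
His main result, Theorem 2.2 of [Ba21], gives a polydisc free of zeros of the associated polynomial. It yields a quasi-polynomial algorithm for approximating (1.1.1).

The purpose of this note is to prove that theorem in a simpler way. We obtain it under a weaker hypothesis, as Theorem 2.2 below. The factor $1/2$ in (1.1.1) is present in the proof in [Ba21] but missing from the statement there. It cannot be omitted, see Section 2.3.

**(1.2) Example: perfect matchings in hypergraphs.** Take a $k$-uniform $\Delta$-regular hypergraph with $\Delta\ge3$, and one unknown for each edge. The equations say that each vertex is covered exactly once. Let $p_j=1/\Delta$ and $\gamma_i=\gamma_0/k$. The bound of [Ba21] allows one to approximate (1.1.1) in quasi-polynomial time for $\gamma_0=0.025$, and for $\gamma_0=0.17$ when $\Delta$ is large. In Section 2.4 these values become $0.035$ and $0.23$.

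**(1.3) Earlier work.** The proof in [Ba21] starts with a Fourier dual sum over the cube $\{-1,1\}^m$. Its partial sums over faces are shown to be non-zero by an induction that controls the angles between them, in the manner of Barvinok and Regts [BR19]. This settles a variant of the theorem with cosines in place of Gaussians. The Gaussians are then recovered by replicating the equations, passing to a limit and applying Hurwitz' theorem.

Barvinok later obtained zero-free regions for general Lipschitz interactions, on product and Gaussian spaces [Ba24] and in an external field [Ba26]. Those arguments are also inductive, and the Gaussian case is again reached by a limit. We know of no proof of the theorem of [Ba21] other than the original one.

Our proof uses no Fourier transform, induction on the size of the system, approximation of the Gaussian, or complex analysis. Two of its ingredients have precedents. The change of variables in Section 3.3 is taken from Sections 3.6 and 3.7 of [Ba21]. Bounding partition functions in a weighted supremum norm by means of a linear identity is the classical idea behind the Kirkwood–Salsburg equations, see Chapter 4 of [Ru69]. No result of these works is used in the proof.

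## 2. Methods and results

**(2.1) The polynomial.** Let $A=(\alpha_{ij})$, $b=(\beta_i)$ and $\gamma=(\gamma_i)$ be as in Section 1.1. For $z\in\mathbb C^n$ and $\xi\in\{0,1\}^n$, write $z^\xi=z_1^{\xi_1}\cdots z_n^{\xi_n}$, with $0^0=1$. Let
$$P_{A,b,\gamma}(z)=\sum_{\xi\in\{0,1\}^n}z^\xi\exp\Big\{-\frac12\sum_{i=1}^m\gamma_i\Big(-\beta_i+\sum_{j=1}^n\alpha_{ij}\xi_j\Big)^2\Big\}. \tag{2.1.1}$$
The expectation (1.1.1) is $\prod_j(1-p_j)$ times the value of this polynomial at $z_j=p_j/(1-p_j)$.

**(2.2) Theorem.** *Let $c\ge1$ be an integer, and let $A$ have at most $c$ non-zero entries in every column. Let $\rho_1,\dots,\rho_n>0$ be such that the numbers*
$$\lambda_j=\rho_j\exp\Big\{\sum_{i=1}^m\gamma_i\beta_i\alpha_{ij}\Big\}$$
*are smaller than $1$ and satisfy*
$$\sqrt{\gamma_i}\,\sum_{j=1}^n\frac{\lambda_j}{1-\lambda_j}\,|\alpha_{ij}|\ \le\ \frac1{\sqrt{ec}}\quad\text{for}\quad i=1,\dots,m. \tag{2.2.1}$$
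*Then $P_{A,b,\gamma}$ has no zeros in the polydisc $|z_j|<\rho_j$, $j=1,\dots,n$.*

In [Ba21] the right hand side of (2.2.1) is $1/(2\sqrt c)$. Since $\sqrt e<2$, Theorem 2.2 contains that result.

**(2.3) The factor $1/2$.** Section 3.7 of [Ba21] proves the absence of zeros for the polynomial (2.1.1) exactly as we have written it. However, the definition of the polynomial in Section 2.1 of [Ba21] lacks the factor $1/2$, and with that definition the statement is false.

Indeed, take $m=n=c=1$, $\alpha_{11}=\gamma_1=1$, $\beta_1=3$ and $\rho_1=e^{-3}/3$. Then $\lambda_1=1/3$ and the hypotheses of [Ba21] hold. Without the factor $1/2$, the polynomial is $e^{-9}+e^{-4}z$, and its root $-e^{-5}$ has modulus less than $\rho_1$.

To treat the polynomial without the factor $1/2$, apply Theorem 2.2 with weights $2\gamma_i$. This doubles the exponent in $\lambda_j$ and turns the right hand side of (2.2.1) into $1/\sqrt{2ec}$. By Section 4.2, the constant in this bound cannot be increased, even for $b=0$.

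**(2.4) Example: perfect matchings in hypergraphs.** Fix $0<\delta<1$. Under the hypotheses of Theorem 2.2, the interpolation method [Ba16] approximates $P_{A,b,\gamma}(z)$ within relative error $\epsilon$ in $n^{O_\delta(\ln n-\ln\epsilon)}$ time whenever $|z_j|\le(1-\delta)\rho_j$ for all $j$. See Section 2.3 of [Ba21] for the algorithm.

In the situation of Section 1.2, we have $c=k$ and $z_j=1/(\Delta-1)$, and we take $\rho_j=z_j/(1-\delta)$. The hypotheses of Theorem 2.2 reduce to
$$e^{\gamma_0}\ \le\ \frac{(1-\delta)(\Delta-1)}{1+\Delta\sqrt{e\gamma_0}}.$$
The right hand side grows with $\Delta$. For $\delta=0.001$, the inequality holds with $\gamma_0=0.035$ for all $\Delta\ge3$, and with $\gamma_0=0.23$ for all large $\Delta$.

**(2.5) The method.** After a change of variables, we must show that a linear combination $F$ of translates of the Gaussian does not vanish at the origin. It is easy to see that $F$ is non-zero somewhere. We multiply $|F|$ by a weight that has a corner along every coordinate hyperplane, and look at a point where the product is largest. Maximality bounds the gradient of $F$ at that point, and the bound shows that the maximum can only occur at a corner in every coordinate. So the point is the origin.

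Section 3 contains the whole proof. In Section 4, we extend it to integer points and show that the constant is optimal.

## 3. Proof of Theorem 2.2

We first treat the homogeneous case. Below, $\|\cdot\|$ is the Euclidean norm in $\mathbb R^m$.

**(3.1) Proposition.** *Let $A=(\alpha_{ij})$ be a real $m\times n$ matrix whose columns $a_1,\dots,a_n$ have at most $c\ge1$ non-zero entries each. Let $w_1,\dots,w_n$ be complex numbers such that $|w_j|<1$ and*
$$\sum_{j=1}^n\frac{|w_j|}{1-|w_j|}\,|\alpha_{ij}|\ <\ \frac1{\sqrt{ec}}\quad\text{for}\quad i=1,\dots,m. \tag{3.1.1}$$
*Then the function*
$$F(x)=\sum_{\xi\in\{0,1\}^n}w^\xi\, e^{-\|x+A\xi\|^2/2},\qquad x\in\mathbb R^m,$$
*satisfies $F(0)\ne0$.*

**(3.2) Proof of Proposition 3.1.** For real $t$, let
$$\phi(t)=\frac12\Big(\max\Big\{\frac1{\sqrt c}-|t|,\ 0\Big\}\Big)^2.$$
Then $0\le\phi\le 1/(2c)$. At every $t\ne0$ the function $\phi$ is differentiable, and
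$$|t-\phi'(t)|=\max\Big\{|t|,\ \frac1{\sqrt c}\Big\}\ \ge\ \frac1{\sqrt c}. \tag{3.2.1}$$

The function $F$ is continuous and tends to $0$ at infinity. It is not identically zero, because its integral over $\mathbb R^m$ is $(2\pi)^{m/2}\prod_j(1+w_j)\ne0$. Hence
$$G(x)=|F(x)|\exp\Big\{\sum_{i=1}^m\phi(x_i)\Big\}$$
attains a positive maximum at some point $y\in\mathbb R^m$. Since $F(y)\ne0$, it suffices to prove that $y=0$.

For every integer $k$, the points $y+ka_j$ and $y$ differ in at most $c$ coordinates. Since $G(y+ka_j)\le G(y)$ and $0\le\phi\le1/(2c)$, we get
$$|F(y+ka_j)|\ \le\ \sqrt e\,|F(y)|. \tag{3.2.2}$$

Let $F_j$ be the sum of the terms of $F$ with $\xi_j=1$. These are obtained from the terms with $\xi_j=0$ by shifting the argument by $a_j$ and multiplying by $w_j$. Thus
$$F_j(x)=w_j\big(F(x+a_j)-F_j(x+a_j)\big).$$
As $F_j$ is bounded and $|w_j|<1$, iterating this identity gives
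$$F_j(y)=\sum_{k=1}^\infty(-1)^{k-1}w_j^k\,F(y+ka_j).$$
Therefore, by (3.2.2),
$$|F_j(y)|\ \le\ \sqrt e\,\frac{|w_j|}{1-|w_j|}\,|F(y)|. \tag{3.2.3}$$

Suppose that $y_i\ne0$ for some $i$. Differentiating $F$ term by term, we have
$$\frac{\partial F}{\partial x_i}(y)=-y_iF(y)-\sum_{j=1}^n\alpha_{ij}F_j(y).$$
The partial derivative of $\ln G$ in $x_i$ exists at the maximum point $y$, and so
$$0=\frac{\partial \ln G}{\partial x_i}(y)=\phi'(y_i)-y_i-\Re\sum_{j=1}^n\alpha_{ij}\frac{F_j(y)}{F(y)}.$$
Now (3.2.1), (3.2.3) and (3.1.1) give
$$\frac1{\sqrt c}\ \le\ |y_i-\phi'(y_i)|\ \le\ \sqrt e\,\sum_{j=1}^n\frac{|w_j|}{1-|w_j|}\,|\alpha_{ij}|\ <\ \frac1{\sqrt c},$$
a contradiction. Hence $y=0$. $\square$

**(3.3) Proof of Theorem 2.2.** Let $|z_j|<\rho_j$ for all $j$. Put
$$A'=\big(\sqrt{\gamma_i}\,\alpha_{ij}\big)\quad\text{and}\quad w_j=z_j\exp\Big\{\sum_{i=1}^m\gamma_i\beta_i\alpha_{ij}\Big\}.$$
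Expanding the squares in (2.1.1), we obtain
$$P_{A,b,\gamma}(z)=\exp\Big\{-\frac12\sum_{i=1}^m\gamma_i\beta_i^2\Big\}\sum_{\xi\in\{0,1\}^n}w^\xi e^{-\|A'\xi\|^2/2}.$$
Since $|w_j|<\lambda_j<1$, condition (2.2.1) implies the strict inequality (3.1.1) for every non-zero row of $A'$. For a zero row, (3.1.1) is trivial. By Proposition 3.1, the last sum is non-zero. $\square$

## 4. Concluding remarks

Nothing in this section is needed for the proof of Theorem 2.2.

**(4.1) Integer points.** Theorem 2.2 remains true if the sum (2.1.1) is taken over all non-negative integer vectors $\xi$, a variant considered in Section 4.1 of [Ba21].

Define $F$ by summing over $\xi\in\mathbb Z_+^n$, and let $F_j$ be the same sum with each term multiplied by $\xi_j$. Since $|w_j|<1$, these series and the differentiated series for $F$ converge absolutely and uniformly. Thus $F$ tends to $0$ at infinity, and its integral is $(2\pi)^{m/2}\prod_j(1-w_j)^{-1}\ne0$. Writing $\xi_j$ as the number of integers $k$ with $1\le k\le\xi_j$, we get
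$$F_j(y)=\sum_{k=1}^\infty w_j^k\,F(y+ka_j).$$
Hence (3.2.3) holds, and the rest of Section 3 applies unchanged.

**(4.2) The constant is optimal.** Let $\kappa>0$ be such that Theorem 2.2 holds for all $c$ with $\kappa/\sqrt c$ on the right hand side of (2.2.1), at least when $b=0$ and all $\gamma_i=1$. We show that $\kappa\le1/\sqrt e$.

Fix an integer $q\ge2$. Index the columns of $A$ by the $n=q^c$ maps $j:\{1,\dots,c\}\to\{1,\dots,q\}$, and the rows by the pairs $(k,l)$ with $1\le k\le c$ and $1\le l\le q$. Let the entry be $1/\sqrt c$ if $j(k)=l$, and $0$ otherwise. Every column is a unit vector with $c$ non-zero entries, and every row has $n/q$ non-zero entries. So the hypothesis holds with $\rho_j=\lambda_j=\kappa q/(n+\kappa q)$. Consequently, for a single complex variable $z$,
$$f_c(z)=P_{A,0,\gamma}\Big(\frac zn,\dots,\frac zn\Big)\ne0\quad\text{for}\quad|z|<\frac{\kappa qn}{n+\kappa q}.$$

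Choose $j_1,\dots,j_N$ independently and uniformly. The coefficient of $z^N$ in $f_c$ is
$$\frac1{N!}\,\mathbf E\Big(\mathbf 1\{j_1,\dots,j_N\text{ are distinct}\}\ e^{-\|a_{j_1}+\dots+a_{j_N}\|^2/2}\Big),$$
which lies between $0$ and $1/N!$. Let $c\to\infty$. The indices are distinct with probability tending to $1$. By the law of large numbers, $\langle a_{j_r},a_{j_s}\rangle\to1/q$ in probability for $r\ne s$. Therefore $f_c(z)\to E_q(z/\sqrt e)$ uniformly on compact sets, where
$$E_q(z)=\sum_{N=0}^\infty e^{-\binom N2/q}\,\frac{z^N}{N!}.$$
This is the deformed exponential function, see for example [WZ18]. It satisfies $E_q(0)=1$ and $E_q'(z)=E_q(e^{-1/q}z)$. By Hurwitz' theorem, $E_q$ has no zeros in the disc $|z|<qR$, where $R=\kappa/\sqrt e$.

It remains to show that $R\le1/e$, a constant familiar from the theory of repulsive lattice gases, cf. [SS05]. The functions
$$g_q(z)=\frac1q\ln E_q(qz),\qquad g_q(0)=0,$$
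are holomorphic in $|z|<R$ and real on $(-R,R)$. They satisfy $\Re\,g_q\le R$, because $|E_q(z)|\le e^{|z|}$. By the Borel–Carathéodory inequality they are uniformly bounded on compact subsets of the disc. By Montel's theorem, along a subsequence $q\to\infty$ they converge locally uniformly, together with their derivatives, to some $g$.

The equation for $E_q'$ reads
$$g_q'(z)=\exp\Big\{q\big(g_q(e^{-1/q}z)-g_q(z)\big)\Big\},$$
and in the limit $g'(z)=e^{-zg'(z)}$. Thus for $0<t<R$ the real number $u=g'(-t)$ satisfies $u=e^{tu}$. Then $u>0$ and $u=e^{tu}\ge etu$, so $t\le1/e$. Hence $R\le1/e$, that is, $\kappa\le1/\sqrt e$. $\square$

## References

[Ba16] A. Barvinok, *Combinatorics and Complexity of Partition Functions*, Algorithms and Combinatorics 30, Springer, Cham, 2016.

[Ba21] A. Barvinok, *Smoothed counting of 0-1 points in polyhedra*, arXiv:2103.05488; published in Random Structures & Algorithms (2023). All references above, including those in Section 2.3, are to the arXiv version dated July 13, 2021.

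[Ba24] A. Barvinok, *On the zeros of partition functions with multi-spin interactions*, arXiv:2406.04179 (2024); Annales de l'Institut Henri Poincaré D (2026), DOI 10.4171/AIHPD/228.

[Ba26] A. Barvinok, *On the dependence of the zero-free region of a partition function on the external field*, preprint arXiv:2608.03687 (2026).

[BR19] A. Barvinok and G. Regts, *Weighted counting of solutions to sparse systems of equations*, Combinatorics, Probability and Computing **28** (2019), 696–719.

[Ru69] D. Ruelle, *Statistical Mechanics: Rigorous Results*, W. A. Benjamin, New York, 1969.

[SS05] A. D. Scott and A. D. Sokal, *The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma*, Journal of Statistical Physics **118** (2005), 1151–1261.

[WZ18] L. Wang and C. Zhang, *Zeros of the deformed exponential function*, Advances in Mathematics **332** (2018), 311–348.
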